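# A short proof of two-phase convergence for robust sparse and low-rank regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Li, Cai and Xia proved that projected subgradient descent on a robust loss converges linearly to the minimax error in sparse and low-rank regression with heavy-tailed noise. The steps decay geometrically in a first phase and are constant in a second. We give one short, self-contained proof for both models and both phases. Its only probabilistic input is an exponential moment bound on the values of the loss relative to its value at the truth. We recover the full theorem, including its step-size ranges, under weaker hypotheses.

## 1. Statement and background

### 1.1 Setting

We observe $Y_i=\langle X_i,\theta^*\rangle+\xi_i$ for $i=1,\dots,n$. Here $X_i\sim N(0,\Sigma_i)$ with $C_lI\preceq\Sigma_i\preceq C_uI$, the $\xi_i$ are copies of a random variable $\xi$, and all these variables are independent. We assume that for some $a,b_0,b_1>0$,

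$$
\mathbb E\min(|\xi|,a)\le \frac a4,\qquad
\mathbb P(|\xi|\le x)\ge \frac{2x}{b_0}\quad(0\le x\le a),\qquad
\mathbb P(|\xi|\le x)\le \frac{2x}{b_1}\quad(x\ge0).
\tag{N}
$$

Write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $P_V$ for the orthogonal projection onto a subspace $V$. Let $g$ be any subgradient of $\frac1n\sum_i|Y_i-\langle X_i,\theta\rangle|$ at the current iterate $\theta$. There are two models, each with a complexity parameter $p$ and an update $\theta\mapsto\theta^+$.

**(S) Sparse regression.** The vector $\theta^*\in\mathbb R^d$ is $s$-sparse, the iterates are $k$-sparse with $k\le d$, and $p=k\log(2d/k)$. The update is
$$\theta^+=H_k(\theta-\eta g),$$
where $H_k$ keeps $k$ entries of largest magnitude.

**(M) Low-rank regression.** The matrix $\theta^*\in\mathbb R^{d_1\times d_2}$, with $d_1\ge d_2$, has rank $r$ and smallest nonzero singular value $\sigma_r$. The iterates have rank at most $r$, and $p=d_1r$. The update is
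$$\theta^+=\mathrm{SVD}_r(\theta-\eta P_Tg).$$
Here $\mathrm{SVD}_r$ is the best rank-$r$ approximation and $T$ is the tangent space at $\theta$. That is, $P_{T^\perp}Z=\Pi Z\Pi'$, where $\Pi$ and $\Pi'$ project onto the orthogonal complements of the column and row spaces of $\theta$.

Put
$$
\kappa=\frac{C_u}{C_l},\qquad \chi=\frac{\kappa b_0}{b_1},\qquad R=\frac a{\sqrt{C_l}},\qquad \tau=\frac{680\,b_0}{C_l}\sqrt{\frac{C_u\,p}{n}} .
$$
Condition (N) forces $b_0\ge b_1$, so $\chi\ge\kappa\ge1$.

**Theorem.** There is an absolute constant $C$ such that, if $n\ge C\kappa p$, the following holds with probability at least $1-e^{-p}$.

Let $\theta_0$ be any initial iterate and let $D_0\ge\|\theta_0-\theta^*\|$. Assume
$$
k\ge C\chi^4s\ \text{ in (S)},\qquad D_0\le \frac{\sigma_r}{C\chi^2}\ \text{ in (M)}.
\tag{1}
$$
Fix $\alpha,\beta\in[\frac1{100},\frac32]$ and
$$
0<c_1\le\frac{\alpha(2-\alpha)}{48\kappa},\qquad c_2=\frac{\beta(2-\beta)}{1200\chi^2}.
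$$
Write $D_l=(1-c_1)^lD_0$ and $e_l=\|\theta_l-\theta^*\|$.

1. **Phase one.** Start with the steps $\eta_l=\alpha\sqrt{C_l}\,D_l/(4C_u)$. As long as $D_l\ge R$, and in particular as long as $e_l\ge R$,
$$e_{l+1}\le(1-c_1)^{l+1}D_0 .$$

2. **Phase two.** Suppose $\tau\le\min(R,D_0)$. At any time with $e_l\le R$, no later than the first time $D_l<R$, switch to the constant step $\eta=\beta C_lb_1^2/(100\,C_u^2b_0)$. From then on,
$$e_{l+1}\le(1-c_2)\max(e_l,\tau).$$

Consequently, within $\lceil\log_+(D_0/\tau)/\min(c_1,c_2)\rceil$ iterations the algorithm reaches
$$
\|\theta_l-\theta^*\|^2\le\tau^2=680^2\,\frac{C_u}{C_l^2}\cdot\frac{b_0^2\,p}{n}.
$$
If $\tau>\min(R,D_0)$, this happens by the switching time and phase two is not needed.

### 1.2 Comparison with the original statement

The theorem is due to Shen, Li, Cai and Xia [1], with an earlier matrix version in [2]. All numbering and comments below refer to the arXiv version of [1]. Our statement contains their Theorem 1 (sparse), Theorem 3 (low rank), and the variants 1\* and 3\*.

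- **Noise.** They assume median zero, a finite $(1+\varepsilon)$-th moment, and a density that is at most $1/b_1$ everywhere and at least $1/b_0$ on $|x|\le8\sqrt\kappa\,\gamma$, where $\gamma=\mathbb E|\xi|$. This implies (N) with $a=8\gamma$. Then $R$ is exactly their phase boundary.

- **Phase one.** Their loss is a sum, so their steps are ours divided by $n$. Their Theorem 1 uses $\alpha\in[\frac12,\frac32]$, and for these values our condition allows their whole range $c_1\le1/(64\kappa)$. Their Theorem 3 uses $\alpha\in[0.05,0.075]$.

- **Phase two.** Our step has the form used in their Theorem 3. Their Theorem 1 prints $C_l^{1/2}/C_u$ where its proof has $C_l/C_u^2$. The difference is absorbed into its unspecified constants, since [1] treats $C_l$ and $C_u$ as absolute constants.

- **Iteration counts.** These follow from $D_0/\tau\le(\sqrt{C_l}D_0/\gamma)\cdot\gamma n/(680\,b_0p)$.

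Section 3 derives their Theorems 2, 4 and 5 (Gaussian noise, Huber loss, quantile loss) and their deterministic Proposition 1. Their separate results on spectral initialization and contamination are not treated here.

The statement is also stronger in four ways. It needs no moment or median condition. The sparsity requirement drops from $\chi^8s$ to $\chi^4s$. The failure probability loses an additional term, which in (M) is $3\exp(-\sqrt n/\log n)$. Finally, phase-two iterates stay within $\tau$ of $\theta^*$ once they get there.

### 1.3 Earlier proofs and what is new

The proof in [1] is the only one of this theorem that I know. It uses:

- an empirical process bound on loss increments, uniform over both the base point and the direction, through Adamczak's inequality;
- a two-point smoothness estimate for the expected loss, computed separately for each loss;
- the hard-thresholding bound of Shen and Li [3] in (S);
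- a matrix perturbation lemma derived from Xia's series expansion of spectral projectors [4] in (M).

A separate convergence argument is then given for each phase of each model.

More recently, Chen, Fu, Tu and Zhang [5] analysed constant-step subgradient methods, including hard thresholding, without noise moments. They prove different results, including distributional ones, from a bound on subgradient increments that is uniform over pairs of points.

The new observation here is that **no two-point estimate is needed**. For an iterate within distance $D$ of $\theta^*$, we test the subgradient inequality on a displacement of length exactly $D$. It then suffices to compare each of the two loss values with the loss at $\theta^*$. In addition, one identity gives all the required expectations, a few lines of linear algebra replace [3] and [4], and one lemma covers all four convergence arguments.

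Several ingredients are known ideas, and we prove each in the form needed. Geometrically decaying steps go back to Goffin [6]. Identity (2) is a symmetrized form of Knight's identity [7]. Lemma 2 combines the contraction argument of Ledoux and Talagrand [8, Theorem 4.12] with a quadratic offset, as in [9, 10]. Lemma 3 follows the concavity viewpoint of [11, 12], and inequality (5) is from [13, Lemma 4.1].

Beyond Jensen's and Markov's inequalities, we quote only the Eckart–Young theorem and the fact that the unit ball of a $j$-dimensional normed space has a $\frac12$-net of at most $5^j$ points.

## 2. Proof of the theorem

Replacing $X_i,\theta,\eta$ by $X_i/\sqrt{C_l},\ \sqrt{C_l}\,\theta,\ C_l\eta$, we may assume $C_l=1$ and $C_u=\kappa$. Put
$$\delta=17\sqrt{\kappa p/n}.$$
Then $R=a$ and $\tau=40b_0\delta$. Taking $C$ large gives $\delta\le1/50$.

We work with the error $h=\theta-\theta^*$. Define
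$$
\ell_i(h)=|\xi_i-\langle X_i,h\rangle|-|\xi_i|,\qquad f=\frac1n\sum_i\ell_i,\qquad F=\mathbb Ef .
$$
Thus $f$ is convex, $f(0)=0$, and $g\in\partial f(h)$. Let $K$ be the cone of $3k$-sparse vectors in (S), and the cone of matrices of rank at most $3r$ in (M).

### 2.1 The values of the loss

**Lemma 1.** For all $h$ we have $0\le F(h)\le\kappa\|h\|^2/b_1$. For $\|h\|\le a$,
$$
F(h)\ge\frac{2\|h\|^2}{\pi b_0}\qquad\text{and}\qquad F(h)\ge\sqrt{\frac2\pi}\,\|h\|-\frac a4 .
$$

*Proof.* For real $z$,
$$
\tfrac12\big(|\xi-z|+|\xi+z|\big)-|\xi|=(|z|-|\xi|)_+ .
\tag{2}
$$
Since $\langle X_i,h\rangle$ is symmetric and independent of $\xi_i$, this gives $\mathbb E\ell_i(h)=\mathbb E\,\psi(|\langle X_i,h\rangle|)$, where
$$
\psi(x)=\mathbb E(x-|\xi|)_+=\int_0^x\mathbb P(|\xi|\le t)\,dt=x-\mathbb E\min(|\xi|,x).
$$
By (N), $0\le\psi(x)\le x^2/b_1$, which proves the first claim. The function $\psi$ is convex and nondecreasing, so Jensen's inequality gives $F(h)\ge\psi(\sqrt{2/\pi}\,\|h\|)$. Finally, (N) gives $\psi(x)\ge\max(x^2/b_0,\ x-a/4)$ on $[0,a]$. ∎

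**Lemma 2.** Fix $t>0$. For any noise law, with probability at least $1-2e^{-4p}$,
$$
|f(h)-F(h)|\le\delta\Big(t+\frac{\|h\|^2}t\Big)\qquad\text{for all }h\in K .
$$
The same holds with any 1-Lipschitz loss in place of $|\cdot|$.

*Proof.* **Step 1: a Gaussian bound.** Put $\|x\|_K=\sup\{\langle x,v\rangle:v\in K,\ \|v\|\le1\}$. We claim that a centred Gaussian $G$ with covariance $\preceq I$ satisfies
$$
\mathbb E\exp(\|G\|_K^2/48)\le e^{2p}.
\tag{3}
$$
Any centred Gaussian $Z\in\mathbb R^j$ with covariance $\preceq I$ has $\mathbb Ee^{\|Z\|^2/4}\le2^{j/2}$.

In (S) we have $\|G\|_K^2\le3\max_{|S|=k}\|G_S\|^2$. Bounding the maximum of the exponentials by their sum, the left side of (3) is at most $\binom dk2^{k/2}\le(\sqrt2\,ed/k)^k\le e^{2p}$.

In (M), let $\mathcal N$ be a $\frac12$-net of the operator-norm unit ball of $\mathbb R^{d_2\times r}$, with $|\mathcal N|\le5^{d_2r}$. Then
$$\|G\|_K^2\le3\sup_{\|W\|_{\rm op}\le1}\|GW\|^2\le12\max_{W\in\mathcal N}\|GW\|^2 .$$
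Each $GW$ is Gaussian in dimension $d_1r$ with covariance $\preceq I$. So the left side of (3) is at most $5^{d_2r}2^{d_1r/2}\le e^{2p}$.

**Step 2: comparison with a linear process.** Let $\lambda=\delta/(48\kappa t)$. For a random function $U$ on $K$, define
$$
\Phi[U]=\mathbb E\exp\sup_{h\in K}\big\{\lambda U(h)-48\lambda^2n\kappa\|h\|^2\big\}.
$$
Let $\ell_i'$ be independent copies of $\ell_i$, and let $\varepsilon_i$ be independent random signs. We claim that
$$
\Phi[\pm n(f-F)]\le\Phi\Big[\sum_i\varepsilon_i(\ell_i-\ell_i')\Big]\le\Phi\Big[2\sum_i\varepsilon_i\ell_i\Big]\le\Phi\Big[2\sum_i\varepsilon_i\langle X_i,\cdot\rangle\Big].
$$
The first two inequalities follow from Jensen's inequality and symmetry, since the expression inside the expectation is convex in $U$.

For the third, replace $u=2\lambda\ell_i$ by $v=2\lambda\langle X_i,\cdot\rangle$, one index at a time. Condition on everything except $\varepsilon_i$, and collect the other terms of the exponent in a function $\Gamma$. Put
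$$A_\pm=\sup_K(\Gamma\pm u),\qquad B_\pm=\sup_K(\Gamma\pm v).$$
These are finite because of the quadratic term. We must show $e^{A_+}+e^{A_-}\le e^{B_+}+e^{B_-}$.

Order the pairs as $A_1\ge A_2$ and $B_1\ge B_2$. The bound $|u|\le|v|$ gives $A_1\le B_1$. The bound $u(h)-u(h')\le|v(h)-v(h')|$ gives $A_1+A_2\le B_1+B_2$. Hence
$$
\sum_{j=1}^2(e^{B_j}-e^{A_j})\ge\sum_{j=1}^2e^{A_j}(B_j-A_j)\ge e^{A_2}\sum_{j=1}^2(B_j-A_j)\ge0 .
$$

**Step 3: conclusion.** We have $\sum_i\varepsilon_iX_i=\sqrt{n\kappa}\,G$ with $G$ as in Step 1. Maximizing a quadratic in $\|h\|$ shows that the last term of the chain equals $\mathbb E\exp(\|G\|_K^2/48)\le e^{2p}$. By Markov's inequality, with probability at least $1-2e^{-4p}$, all $h\in K$ satisfy
$$
|f(h)-F(h)|\le48\lambda\kappa\|h\|^2+\frac{6p}{\lambda n}=\frac{\delta\|h\|^2}t+\frac{288}{289}\,\delta t .\qquad∎
$$

### 2.2 One step of the algorithm

This subsection is deterministic. Write $h^+=\theta^+-\theta^*$. We first compare either update with a plain subgradient step inside a subspace contained in $K$.

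**Lemma 3.** Let $D>0$. Put $\omega=\sqrt{s/(k-s)}$ in (S) and $\omega=2D/\sigma_r$ in (M), and suppose $\omega\le\frac12$. There is a subspace $V\subset K$ containing $h$ such that, for $w=h-\eta P_Vg$,
$$
\|h\|\le D\ \text{ and }\ \|w\|\le D\quad\Longrightarrow\quad\|h^+\|\le\|w\|+4\omega D .
$$

*Proof.* Let $y$ be the point to which $H_k$ or $\mathrm{SVD}_r$ is applied, and let $z=y-\theta^+$ be the discarded part. Then
$$
\|h^+\|^2=\langle y-\theta^*,h^+\rangle-\langle z,h^+\rangle .
\tag{4}
$$
It suffices to prove
$$
\langle y-\theta^*,h^+\rangle\le(\|w\|+\omega D)\|h^+\|\qquad\text{and}\qquad|\langle z,h^+\rangle|\le\omega\|h^+\|^2 .
$$
Indeed, these give $\|h^+\|\le\|w\|+\omega D+\omega\|h^+\|$. This implies first $\|h^+\|\le3D$, and then the lemma.

**Model (S).** Take $V=\operatorname{span}(h,h^+)\subset K$. Then $\langle y-\theta^*,h^+\rangle=\langle w,h^+\rangle$, which gives the first bound.

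The vectors $z$ and $h^+$ can both be nonzero only on the support of $\theta^*$, so $|\langle z,h^+\rangle|\le\sqrt s\,\|z\|_\infty\|h^+\|$. At least $k-s$ retained coordinates lie outside that support, and on each of them $|h^+_j|=|y_j|\ge\|z\|_\infty$. Thus $\|z\|_\infty\le\|h^+\|/\sqrt{k-s}$, which gives the second bound.

**Model (M).** Take $V=T+\mathbb R\theta^*$. It contains $h$, and it lies in $K$ because elements of $T$ have rank at most $2r$. Let $\theta^{*\dagger}$ be the pseudoinverse of $\theta^*$. Since $\Pi\theta=0$ and $\theta\Pi'=0$,
$$
P_{T^\perp}h=-\Pi\,\theta^*\theta^{*\dagger}\theta^*\,\Pi'=-\Pi\,h\,\theta^{*\dagger}h\,\Pi',
\qquad\text{so}\qquad
\|P_{T^\perp}h\|\le\frac{\|h\|^2}{\sigma_r}.
\tag{5}
$$
Now $y-\theta^*=P_Tw+P_{T^\perp}h$. Therefore $\|y-\theta^*\|\le\|w\|+\omega D\le2D$, which gives the first bound.

The matrix $z$ is orthogonal to the tangent space at $\theta^+$, and $\|z\|\le\|y-\theta^*\|$ by Eckart–Young. Applying (5) at $\theta^+$ gives
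$$
|\langle z,h^+\rangle|\le\frac{\|y-\theta^*\|}{\sigma_r}\,\|h^+\|^2,
\tag{6}
$$
which implies the second bound. ∎

Call a radius $D$ **$(m,L)$-regular** if both of the following hold.

- **(i)** $f(u)\ge m\|u\|$ for all $u\in K$ with $\|u\|\ge D/2$.
- **(ii)** $\|P_Vg\|\le L$ whenever $V\subset K$ is a subspace, $h\in V$, $\|h\|\le D$ and $g\in\partial f(h)$.

**Lemma 4.** Assume (1). Let $D\le D_0$ be $(m,L)$-regular, with $q:=m/L\in[\frac1{20\chi},\frac14]$. If $\|h\|\le D$ and $\eta=\alpha mD/L^2$ with $\alpha\in[\frac1{100},\frac32]$, then
$$
\|h^+\|\le\big(1-\tfrac13\alpha(2-\alpha)q^2\big)D .
$$

*Proof.* Put $\zeta=\alpha(2-\alpha)q^2\le\frac1{16}$. By (1), $\omega\le2/(\sqrt C\chi^2)$ for large $C$. So a large absolute $C$ ensures $4\omega\le\zeta/6$. Take $V$ and $w$ from Lemma 3. It suffices to show $\|w\|\le(1-\zeta/2)D$.

If $\|h\|\le D/2$, then $\|w\|\le D/2+\eta L\le\frac78D$, which is enough.

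Otherwise, convexity and (i) give $\langle P_Vg,h\rangle=\langle g,h\rangle\ge f(h)\ge m\|h\|$. Since $\eta m\le D/2\le\|h\|\le D$,
$$
\|w\|^2\le\|h\|^2-2\eta m\|h\|+\eta^2L^2\le D^2-2\eta mD+\eta^2L^2=(1-\zeta)D^2 .\qquad∎
$$

### 2.3 The two phases

Apply Lemma 2 three times: with $t=a/2$, with $t=\tau$, and with $t=1$ and zero noise. Since $p\ge\log2$, all three conclusions hold with probability at least $1-6e^{-4p}\ge1-e^{-p}$. We work on this event.

By convexity, $f(u)/\|u\|$ is nondecreasing along rays from $0$. So it is enough to check (i) on one sphere of radius at most $D/2$.

**Every $D\ge a$ is $(\frac14,\sqrt\kappa)$-regular.** For $u\in K$ with $\|u\|=a/2$, Lemma 1 and Lemma 2 with $t=a/2$ give
$$
f(u)\ge\Big(\sqrt{2/\pi}-\tfrac12-2\delta\Big)\|u\|\ge\tfrac14\|u\| .
$$
For (ii), let $v\in V$ be a unit vector. The zero-noise case of Lemma 2 gives
$$
\langle g,v\rangle\le f(h+v)-f(h)\le\frac1n\sum_i|\langle X_i,v\rangle|\le\sqrt{2\kappa/\pi}+2\delta\le\sqrt\kappa .
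$$

**Every $D\in[\tau,a]$ is $\big(\frac D{4b_0},\frac{5\kappa D}{b_1}\big)$-regular.** Lemma 2 with $t=\tau=40b_0\delta$ gives
$$|f(u)-F(u)|\le\frac{D^2+\|u\|^2}{40b_0}\qquad(u\in K).$$
For $u\in K$ with $\|u\|=D/2$, Lemma 1 therefore yields
$$
f(u)\ge\Big(\frac1{2\pi}-\frac1{32}\Big)\frac{D^2}{b_0}\ge\frac{D^2}{8b_0}=\frac D{4b_0}\|u\| .
$$
For (ii), let $v\in V$ be a unit vector. The point $h+Dv$ lies in $K$ and has norm at most $2D$. Bound the two values of $f$ separately, using $F(h)\ge0$:
$$
D\langle g,v\rangle\le f(h+Dv)-f(h)\le\Big(\frac{4\kappa D^2}{b_1}+\frac{5D^2}{40b_0}\Big)+\frac{2D^2}{40b_0}\le\frac{5\kappa D^2}{b_1}.
$$

**Conclusion.** In the first range, $q=1/(4\sqrt\kappa)$ and the step in Lemma 4 is $\alpha D/(4\kappa)$. Applying the lemma inductively with $D=D_l$ proves part 1.

In the second range, $q=1/(20\chi)$. With $\beta$ in place of $\alpha$, the step is $\beta b_1^2/(100\kappa^2b_0)$, which does not depend on $D$. Apply the lemma with $D=\max(e_l,\tau)$. This radius is at most $\min(a,D_0)$ at the switch, and it remains so by induction. This proves part 2.

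Together, the two parts give $e_l\le(1-\min(c_1,c_2))^lD_0$ up to the first time $e_l\le\tau$. The iteration count follows, and the theorem is proved. ∎

## 3. The variants in [1]

This section is not needed for the theorem. We keep the normalization $C_l=1$. The proof used only convexity, the Lipschitz bound on the loss, and Lemma 1, so other losses require little further work.

**Huber loss ([1, Theorem 4]).** Let $\rho(x)=x^2$ for $|x|\le\Delta$ and $\rho(x)=2\Delta|x|-\Delta^2$ otherwise. If $U$ is uniform on $[-\Delta,\Delta]$, then
$$\frac{\rho(x)}{2\Delta}=\mathbb E|x+U|-\frac\Delta2 .$$
So $\rho/(2\Delta)$ is convex and 1-Lipschitz, and its $F$ is that of the absolute loss with noise $\xi+U$, where $U$ is independent of $\xi$.

Assumption 3 of [1] implies that the density of $\xi+U$ is at most $1/b_1$ everywhere and at least $1/b_0$ on $[-a,a]$, where $a=8\gamma+2\Delta$. Also $\mathbb E|\xi+U|\le\gamma+\Delta/2\le a/4$. Thus $\xi+U$ satisfies (N), and the theorem holds verbatim for $\rho/(2\Delta)$. The steps in [1] correspond to $\alpha\in[0.05,0.075]$.

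**Quantile loss ([1, Theorem 5]).** Twice the quantile loss at level $\nu$ is $|x|+(2\nu-1)x$. The linear term does not change $F$, because $\mathbb EX_i=0$. Assumption 4 of [1] implies (N) with $a=8\gamma$.

This loss is 2-Lipschitz, so the proof applies after doubling $\delta$, $\tau$ and the phase-one value of $L$, and enlarging $C$. The phase-one steps in [1] correspond to $\alpha\in[0.2,0.3]$ in Lemma 4, with $q=1/(8\sqrt\kappa)$.

**Gaussian noise ([1, Theorem 2]).** For $\xi\sim N(0,\sigma^2)$, condition (N) holds with $a=4\sigma$ and $b_0\asymp b_1\asymp\sigma$.

One may also switch at $a=\sigma$, as [1] does. The first condition in (N) was used only to check (i) in phase one. For $\|u\|=\sigma/2$ we have directly
$$F(u)\ge\sqrt{2/\pi}\,\big(\sqrt{\sigma^2+\|u\|^2}-\sigma\big)\ge0.18\|u\| .$$
Hence (i) holds with $m=\frac18$. The steps in [1] correspond to $\alpha\in[\frac1{30},\frac1{20}]$ in Lemma 4.

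**The deterministic statement ([1, Proposition 1]).** This concerns a convex loss in (M) that is assumed to satisfy $f(h)\ge m\|h\|$ and $\|\mathrm{SVD}_r(g)\|\le L$ at the current iterate. The step is $\eta=\alpha mD/L^2$. In phase one, $m$ and $L$ are constants, $D=D_l\ge\|h\|$, and $\alpha\in[0.2,0.3]$. In phase two, $m$ and $L$ are proportional to $D=\|h\|$, and $\alpha\in[\frac18,\frac34]$.

With $q=m/L$, the proposition follows by induction from this claim: for a small absolute constant $c_0$,
$$D\le c_0q^2\sigma_r\quad\Longrightarrow\quad\|h^+\|\le(1-q^2/25)D .$$

To prove it, note that $h$ and $P_Tg$ have rank at most $2r$. This gives $q^2\le2$ and $\|P_Tg\|^2\le2L^2$. Since $P_{T^\perp}h$ has rank at most $r$, (5) gives $\langle P_Tg,h\rangle\ge m\|h\|-LD^2/\sigma_r$. Hence
$$
\|y-\theta^*\|^2\le\big[\|h\|^2-2\alpha q^2D\|h\|+2\alpha^2q^2D^2\big]+O(D^3/\sigma_r).
$$
The bracket is convex in $\|h\|$. It is at most $(1-q^2/5)D^2$ at $\|h\|=D$, and in phase one also at $\|h\|=0$. So this bound holds in both phases.

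By (4) and (6), $\|h^+\|\le\|y-\theta^*\|/(1-\|y-\theta^*\|/\sigma_r)$. Thus $\|h^+\|\le\big(1-q^2/10+O(D/\sigma_r)\big)D$, which proves the claim.

**Remark on the increment bound.** Avoiding two-point estimates also avoids a difficulty in the arXiv version of [1]. Its Propositions 2 and 3 assert that, along sparse or low-rank directions, $f-F$ is $O(\delta)$-Lipschitz at every base point of the ambient space. This fails when $n\gg\kappa p$ and $n$ is at most the ambient dimension.

Indeed, some $h$ then satisfies $\langle X_i,h\rangle=\xi_i$ for all $i$. For a fixed unit direction $v$ and $t>0$,
$$f(h+tv)+f(h-tv)-2f(h)=\frac{2t}n\sum_i|\langle X_i,v\rangle| ,$$
which is at least $t$ with high probability. The same second difference of $F$ is $O(t^2)$ when the noise density is bounded. The bound is applied in [1] only at structured base points, which this example does not affect. The proof above does not need it at all.

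## References

1. Y. Shen, J. Li, J.-F. Cai and D. Xia. Computationally efficient and statistically optimal robust high-dimensional linear regression. arXiv:2305.06199 (2023); *Ann. Statist.* 53 (2025), 374–399.
2. Y. Shen, J. Li, J.-F. Cai and D. Xia. Computationally efficient and statistically optimal robust low-rank matrix and tensor estimation. arXiv:2203.00953.
3. J. Shen and P. Li. A tight bound of hard thresholding. *J. Mach. Learn. Res.* 18 (2018).
4. D. Xia. Normal approximation and confidence region of singular subspaces. *Electron. J. Stat.* 15 (2021).
5. X. Chen, O. Fu, J. Tu and Y. Zhang. Subgradient methods for nonsmooth sample average approximation. arXiv:2611.02534 (2026).
6. J.-L. Goffin. On convergence rates of subgradient optimization methods. *Math. Program.* 13 (1977).
7. K. Knight. Limiting distributions for $L_1$ regression estimators under general conditions. *Ann. Statist.* 26 (1998).
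8. M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
9. T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT*, 2015.
10. V. Kanade, P. Rebeschini and T. Vaškevičius. Exponential tail local Rademacher complexity risk bounds without the Bernstein condition. arXiv:2202.11461.
11. R. F. Barber and W. Ha. Gradient descent with nonconvex constraints: local concavity determines convergence. arXiv:1703.07755.
12. H. Liu and R. F. Barber. Between hard and soft thresholding: optimal iterative thresholding algorithms. arXiv:1804.08841.
13. K. Wei, J.-F. Cai, T. F. Chan and S. Leung. Guarantees of Riemannian optimization for low rank matrix recovery. *SIAM J. Matrix Anal. Appl.* 37 (2016).
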